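\documentclass[preprint]{elsarticle}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\AC}{\mathscr{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\RDA}{\mathbf{RigDA}}
\newcommand{\Sm}{\mathbf{Sm}}
\DeclareMathOperator{\Rig}{Rig}
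\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RS}{R\Gamma}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{satz}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{frontmatter}

\title{Motivic $p$-adic periods and Fontaine's ring $B_e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that forcing overconvergent $p$-adic \'etale cohomology to be homotopy invariant produces a Weil cohomology theory whose ring of coefficients is exactly Fontaine's ring $B_e=B_\cris^{\varphi=1}$. Thus the weak completion of the complex of motivic $p$-adic periods of Ayoub and Sefzig is $B_e$, and we show that Sefzig's integration map is the completion map. This leads to a construction of the Fargues--Fontaine curve from \'etale cohomology classes on cubes modulo homotopy. In the second part, we determine which periods of $1$-motives over a finite extension of $\Q_p$ are motivic: they are precisely those that lie in $B_e$.
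\end{abstract}

\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article computes the completion of the ring of motivic $p$-adic periods. That ring, denoted by $A_p$, is the $H^0$ of a complex $\AC_p$ which comes from a construction of Ayoub \cite{AyoubWeil}. It is the universal ring of coefficients over which the $p$-adic \'etale cohomology of algebraic varieties extends to rigid analytic motives. Sefzig \cite{Sefzig} used Beilinson's de Rham comparison isomorphism to define an integration map
\[
\int_p\colon A_p\to B_\dr,
\]
and began to study its image through examples of $1$-motives. The definition of $\AC_p$ involves no period ring, no Frobenius and no differential form. We show that it nevertheless determines one of Fontaine's rings.

\begin{satz}[Theorems \ref{thm_loc}, \ref{thm_completion} and \ref{thm_sefzig}]
Let $K$ be a complete non-archimedean extension of $\Q_p$.
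\begin{enumerate}[(i)]
\item The homotopy localization of overconvergent $p$-adic \'etale cohomology is a Weil cohomology theory on rigid analytic motives over $K$. Its ring of coefficients is $B_e=B_\cris^{\varphi=1}$.
\item The weak completion $\AC_p^\dagger$ of $\AC_p$ is concentrated in degree zero, where it is $B_e$.
\item If $K$ is a $p$-adic field, then $\int_p$ is the completion map $A_p\to B_e$.
\end{enumerate}
\end{satz}

To put this in context, we recall the complex picture. In Ayoub's form of the conjecture of Kontsevich and Zagier \cite{AyoubKZ}, effective abstract periods are algebraic differential forms on closed polydiscs, taken modulo the formula of Stokes. If all holomorphic forms are allowed, the quotient becomes $\mathbb C$, and the passage from algebraic to holomorphic forms is the period map. The weak completion (Definition \ref{def_completion}) is the same passage for $\AC_p$. For de Rham cohomology it gives $K$, and for $\ell$-adic cohomology with $\ell\ne p$ it gives $\Q_\ell$, because the overconvergent unit disc $\DD$ is acyclic in these theories. For $\ell=p$ the disc has a lot of cohomology, and this is the source of $B_e$.

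The answer can be stated without motives. Let $C$ be the completed algebraic closure of $K$, and let $\partial\DD^n$ be the union of the faces $x_i=0$ and $x_i=1$ of $\DD^n$. Two classes on $(\DD^n,\partial\DD^n)$ are \emph{homotopic} if they are the restrictions to $0$ and $1$ of a class on $\DD\times(\DD^n,\partial\DD^n)$.

\begin{satz}[Theorem \ref{thm_cubes}]
Let $K$ be a $p$-adic field. For all $n\ge0$ there are $G_K$-equivariant isomorphisms, compatible with products,
\[
H^n_\et(\DD^n_C,\partial\DD^n_C;\Q_p(n))/\text{homotopy}\;\xrightarrow{\ \sim\ }\;(B_\cris^+)^{\varphi=p^n}.
\]
In particular, the Fargues--Fontaine curve is the $\Proj$ of the direct sum of the left-hand sides.
\end{satz}

With coefficients in a Galois representation $V$, the same method shows that the Bloch--Kato group $H^1_e(K,V)$ consists of the classes killed by the homotopy localization (Corollary \ref{cor_BK}).

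We then return to the uncompleted ring and ask which elements of $B_e$ it reaches.

\begin{satz}[Corollary \ref{cor_surj}, Theorem \ref{thm_image} and Corollary \ref{cor_abelian}]
\leavevmode
\begin{enumerate}[(i)]
\item If $K$ is algebraically closed, then $A_p\to B_e$ is surjective.
\item Let $K$ be finite over $\Q_p$, and let $b\in B_\dr$ be a polynomial over $\Kb$ in $t^{-1}$ and in periods of $1$-motives. Then $b$ is in the image of $\int_p$ if and only if $b\in B_e$. The same holds if we also allow periods of smooth projective varieties with good reduction whose special fiber has a motive of abelian type.
\end{enumerate}
\end{satz}

The conjectures of Tate and Beilinson imply that the condition on the special fiber always holds. We are not able to remove it. We also prove nothing about Ayoub's conjectures on the structure of the uncompleted ring, or about the transcendence conjecture of Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}.

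Let us describe the proof of the first theorem and its debt to earlier work. We compare the constant sheaf $\Q_p$ with the period sheaf $\BB_e$, and there are two things to show:
\begin{enumerate}[(i)]
\item The overconvergent cohomology of $\BB_e$ is homotopy invariant.
\item The cohomology of $\BB_e/\Q_p$ is contractible.
\end{enumerate}
The first point is essentially due to Le Bras \cite{LeBrasFF}. He constructed a realization of rigid motives on the Fargues--Fontaine curve, which was developed further by Le Bras--Vezzani \cite{LBV} and Bosco \cite{Bosco}. The existence of some homomorphism $A_p\to B_e$ is implicit in these works. We give a direct proof of (i) in the generality that we need, based on the familiar computation on a perfectoid torus (see for instance \cite{BMS}). For the second point, we observe that $\BB_e/\Q_p$ is filtered by modules over the structure sheaf. Such modules are contractible for the same reason as in algebraic $\mathbb A^1$-homotopy theory. The same exact sequence was used by Le Bras \cite{LeBrasBC} to compute the cohomology of affine space, a result also obtained by Colmez and Nizio{\l} \cite{CN}. To our knowledge, the universal property of $B_e$ that results from combining (i) and (ii) is new, and so are the second and third theorems above.

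\subsection{Outline}
Section \ref{sect_ring} recalls $A_p$ and $\int_p$ and defines the weak completion. In Section \ref{sect_loc} we prove the first two theorems. Section \ref{sect_image} begins with the Kummer motive, for which we correct a value given in \cite{Sefzig}, and then proves the third theorem. The Appendix transports Beilinson's comparison morphism to the v-site.

\subsection{Notation and conventions}
We fix a prime $p$ and a complete non-archimedean extension $K$ of $\Q_p$, with $|p|=p^{-1}$. We call $K$ a \emph{$p$-adic field} if it is discretely valued with perfect residue field.
\begin{itemize}
\item $C$ is the completion of an algebraic closure $\Kb$, and $G_K$ is the Galois group of $\Kb/K$.
\item We fix compatible systems $\epsilon,p^\flat\in C^\flat$ of primitive $p$-power roots of unity and of $p$-power roots of $p$. We put $t=\log[\epsilon]$ and $A_{\inf}=W(O_C^\flat)$.
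\item $B_\cris$ and $B_\dr$ are Fontaine's rings for $C$. The ring $B_e$ is filtered by
\[
F_nB_e=B_e\cap t^{-n}B_\dr^+=t^{-n}(B_\cris^+)^{\varphi=p^n}.
\]
We have $F_0B_e=\Q_p$ and $F_nB_e/F_{n-1}B_e=t^{-n}C$ for $n\geq1$. The space $tF_1B_e$ consists of the elements $\log[a^\flat]$ with $a^\flat\in1+\mathfrak m_{C^\flat}$. See \cite{FF} for these facts.
\end{itemize}
Cohomology of analytic spaces means v-cohomology \cite{Diamonds}. On rigid spaces, and for the sheaves used here, it agrees with pro-\'etale cohomology. On a quasi-compact and quasi-separated space it commutes with filtered colimits of sheaves. Presheaves of complexes take values in the derived $\infty$-category, and motives have rational coefficients. We often use that filtered colimits commute with totalizations of complexes in degrees $\ge0$.

\section{The ring of motivic $p$-adic periods}\label{sect_ring}

Let $\Sm^\dagger_K$ be the category of smooth affinoid dagger spaces over $K$. Each object $U$ has a presentation, that is, a decreasing sequence of smooth affinoid strict neighborhoods $U_h$ with $\OO(U)=\varinjlim\OO(U_h)$. The pro-object $(U_h)$ is functorial in $U$ and compatible with products \cite[Appendix]{Vezzani}. We write $\DD$ and $\TT$ for the dagger spaces $|x|\le1$ and $|x|=1$. A presheaf $F$ is \emph{homotopy invariant} if $F(U)\simeq F(U\times\DD)$ for all $U$.

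\begin{theorem}[Ayoub {\cite[1.3.4,~2.5.35]{AyoubRig}}, Vezzani \cite{Vezzani}]\label{thm_rig}
The category $\RDA^\eff_\et(K)$ is monoidally equivalent to the category of homotopy invariant \'etale hypersheaves on $\Sm^\dagger_K$. It is compactly generated by the motives of $X^\rig$, for $X$ smooth and projective over $K$. The inclusion $\TT\to\G_m^\rig$ induces an isomorphism of motives.
\end{theorem}

We write $L$ for the localization functor from presheaves to $\RDA_\et^\eff(K)$, and $\Rig^*$ for the analytification of motives. Let $T$ be the reduced motive of $\G_m$ or of $\TT$, and let $\kappa\in H^1_\et(T,\Q_p(1))$ be the Kummer class of the coordinate.

\subsection{The integration map}
Consider the presheaf $\Gamma_p(X)=\RS_\et(X_{\Kb},\Q_p)$ on smooth affine $K$-varieties. Its analytification is $L\Gamma_p^\alg$, where
\[
\Gamma_p^\alg(U)=\varinjlim_{B\to\OO(U)}\Gamma_p(\Spec B)
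\]
and $B$ runs over smooth $K$-algebras. \'Etale cohomology is represented by the $T$-spectrum $\mathbf\Gamma_p=(\Gamma_p(n)[n])_n$, whose bonding maps are given by $\kappa$. Following \cite{AyoubWeil} and \cite[Section 4]{Sefzig}, we put
\begin{equation}\label{eq_Ap}
\AC_p=\RHom(\UN,\Rig^*\mathbf\Gamma_p)=\varinjlim_n\RHom\big(T^{\otimes n},L\Gamma_p^\alg(n)[n]\big),\qquad A_p=H^0(\AC_p).
\end{equation}

Let $N\in\DA^\eff_\et(K)$ be compact. A morphism $\alpha\colon T^{\otimes n}\to\Rig^*N$ and a class $\beta\in H^n_\et(N_{\Kb},\Q_p(n))$ define an element $\langle\alpha,\beta\rangle=\Rig^*(\beta)\circ\alpha$ of $A_p$. Every element has this form, because $\Gamma_p$ is a filtered colimit of compact motives. These symbols multiply by external products.

Suppose now that $K$ is a $p$-adic field. Overconvergent de Rham cohomology $\Gamma_\dr^\dagger$ is an object of $\RDA^\eff_\et(K)$ which extends algebraic de Rham cohomology. Hence de Rham classes can be pulled back along $\alpha$. Let $\rho_\dr$ be Beilinson's isomorphism from de Rham to \'etale cohomology over $B_\dr$ \cite{Beilinson}. Sefzig's homomorphism $\int_p\colon A_p\to B_\dr$ is characterized by the identity
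\begin{equation}\label{eq_int}
\alpha^*\rho_\dr^{-1}(\beta)=\Big(\int_p\langle\alpha,\beta\rangle\Big)\cdot\rho_\dr^{-1}(\kappa^n)
\end{equation}
in the line $H^n_\dr(T^{\otimes n})\otimes_KB_\dr(n)$, where $\kappa^n$ is the $n$-th external power of $\kappa$. We denote the image of $\int_p$ by $P_K$ and call its elements \emph{motivic periods}.

\begin{remark}\label{rem_matrix}
Let $M,M'\in\DA_\et(K)$ be compact, and let $f\colon\Rig^*M\to\Rig^*M'$ be a morphism of rigid motives. Then
\[
f_\et^*:=\rho_\dr\circ f^*_\dr\circ\rho_\dr^{-1}\colon H^*_\et(M'_{\Kb},\Q_p)\otimes B_\dr\to H^*_\et(M_{\Kb},\Q_p)\otimes B_\dr
\]
is $G_K$-equivariant. Its matrix entries with respect to $\Q_p$-bases lie in $P_K$. Indeed, they are the periods of the morphism $\UN\to\Rig^*(M^\vee\otimes M')$ adjoint to $f$.

If $K'\subset\Kb$ is finite over $K$, then $P_{K'}\subset P_K$. To see this, regard a motive over $K'$ as a motive over $K$, precompose $\alpha$ with the transfer $\UN\to M(\Spa K')$, and extend $\beta$ by zero on the other geometric components.
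\end{remark}

\subsection{The weak completion}
Let $Z$ be a spatial diamond over $K$, for example $\Spa C$ or $\Spa K$. For a v-sheaf $\FC$ of $\Q$-vector spaces on $Z$, define a presheaf on $\Sm_K^\dagger$ by
\[
\Gamma^Z_\FC(U)=\varinjlim_h\RS(Z\times_KU_h,\FC).
\]
When $Z=\Spa C$ we omit it, and we write $H^*(M,\FC)$ for the cohomology of $\RHom(M,\Gamma_\FC)$. We call $\Gamma_p^\dagger:=\Gamma_{\Q_p}$ \emph{overconvergent $p$-adic \'etale cohomology}.

\begin{lemma}\label{lem_descent}
The presheaf $\Gamma^Z_\FC$ is an \'etale hypersheaf. For $X$ smooth and projective, its value on $X^\rig$ is $\RS(Z\times_KX^\rig,\FC)$.
\end{lemma}

\begin{proof}
The \'etale topology is generated by finite rational covers and finite \'etale covers \cite[Section 2]{Vezzani}. A finite \'etale cover of $U$ extends to $U_h$ for large $h$. For a finite rational cover, choose presentations of the members by open subsets of $U_1$. Their unions are cofinal with the $U_h$, and their intersections present the intersections of the members. In both cases the \v{C}ech complex is a filtered colimit of \v{C}ech complexes of v-covers, so descent holds. A sheaf concentrated in degrees $\geq0$ is hypercomplete. For the last claim, cover $X^\rig$ by finitely many dagger affinoids. Their strict neighborhoods cover $X^\rig$ for every $h$.
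\end{proof}

For a smooth affinoid $W=\Spa A$, put $\Lambda(W)=\varinjlim_{B\to A}\RS_\et(\Spec B_{\Kb},\Z_p)$, with $B$ smooth over $K$. Then $\Gamma_p^\alg(U)=\varinjlim_h\Lambda(U_h)[1/p]$. The next lemma says that $\Gamma^\dagger_p$ is the completion of $\Gamma_p^\alg$ in the style of Monsky and Washnitzer.

\begin{lemma}
The natural map identifies $\RS(W_C,\Z_p)$ with the derived $p$-completion $\Lambda(W)^\wedge_{(p)}$. Hence
\[
\Gamma_p^\dagger(U)=\varinjlim_h\Lambda(U_h)^\wedge_{(p)}[1/p].
\]
\end{lemma}

\begin{proof}
The complex $\RS(W_C,\Z_p)$ is derived $p$-complete, so we may work modulo $p$. By Popescu's theorem, $A$ is a filtered colimit of smooth $K$-algebras. Therefore $\Lambda(W)/p$ is the colimit of the complexes $\RS_\et(\Spec A_{K'},\Z/p)$ over the finite extensions $K'/K$. By Huber's affinoid comparison theorem \cite[\S3.2]{Huber}, these complexes equal $\RS_\et(W_{K'},\Z/p)$. Their colimit is $\RS_\et(W_C,\Z/p)$ by \cite[\S2.4]{Huber}.
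\end{proof}

\begin{defn}\label{def_completion}
The \emph{weak completion} of $\AC_p$ is the complex
\[
\AC_p^\dagger=\varinjlim_n\RHom\big(T^{\otimes n},L\Gamma_p^\dagger(n)[n]\big).
\]
By (\ref{eq_Ap}), the morphism $\Gamma_p^\alg\to\Gamma_p^\dagger$ induces a \emph{completion map} $\AC_p\to\AC_p^\dagger$.
\end{defn}

\section{The homotopy localization of \'etale cohomology}\label{sect_loc}

Let $\Delta^n\subset\DD^{n+1}$ be the subspace $\sum x_i=1$. The universal homotopy invariant presheaf under a presheaf $F$ is the Suslin complex
\[
(\Sing F)(U)=\varinjlim_{[n]\in\Delta^{\mathrm{op}}}F(U\times\Delta^n).
\]
The functor $\Sing$ is exact and preserves colimits. The goal of this section is to prove the following theorem and to draw its consequences.

\begin{theorem}\label{thm_loc}
Let $Z$ be a spatial diamond over $K$ and let $V$ be a $\Q_p$-local system on $Z$. Then $\Gamma^Z_{V\otimes\BB_e}$ is homotopy invariant, and the inclusion $\Q_p\to\BB_e$ induces equivalences
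\[
\Sing\Gamma^Z_V\xrightarrow{\sim}L\Gamma_V^Z\xrightarrow{\sim}\Gamma^Z_{V\otimes\BB_e}.
\]
\end{theorem}

\subsection{Period sheaves}
We recall some facts from \cite[\S II.1--II.2]{FS} and \cite[\S6]{Scholze}. Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $C$, and let $I=[1,b]$ with $b\in\{1,p\}$. The ring $\BB_I(S)$ is the ring of functions on the rational subset $|p|^b\le|[p^\flat]|\le|p|\neq 0$ of $\Spa W(R^{\flat+})$. This defines a v-sheaf with no higher cohomology on affinoid perfectoid spaces. The same is true of its $t$-adic completion $\BB_\dr^+$ for $I=[1,1]$. We put $\BB_\dr=\BB_\dr^+[1/t]$.

Let $X_S$ be the relative Fargues--Fontaine curve and let $\infty\subset X_S$ be the divisor defined by $S$. Put $F_d\BB_e(S)=H^0(X_S,\OO(d\infty))$ and $\BB_e=\bigcup_dF_d\BB_e$. These sheaves are defined on all perfectoid spaces over $K$, and $\BB_e(\Spa C)=B_e$. We have
\begin{equation}\label{eq_fil}
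F_0\BB_e=\Q_p,\qquad F_d\BB_e/F_{d-1}\BB_e=\widehat\OO(-d)\quad(d\ge1),\qquad \BB_e/\Q_p=\BB_\dr/\BB_\dr^+ .
\end{equation}
Over $C$ there is an exact sequence of sheaves
\begin{equation}\label{eq_phi}
0\to\BB_e\to\BB_{[1,p]}[1/t]\xrightarrow{\varphi-1}\BB_{[1,1]}[1/t]\to0.
\end{equation}

Let $B_I=\BB_I(\Spa C)$, with its spectral norm. The elements of $A_{\inf}$ have norm at most $1$, and $\|[p^\flat]^s\|\le p^{-s}$ for $s\in\Z[1/p]_{\ge0}$. Below, $|a|_\infty$ denotes the real absolute value.

\begin{lemma}\label{lem_tau}
There is a constant $M$ with the following property. For every non-zero $a\in\Z[1/p]$ there is an element $\tau_a\in B_I$ such that
\[
([\epsilon]^a-1)\tau_a=t,\qquad\|\tau_a\|\le M\max(1,|a|_\infty).
\]
\end{lemma}

\begin{proof}
Put $z_m=[\epsilon]^{p^m}-1$. Since $z_m\to0$, there is $m_0\geq 0$ with $\|z_m\|\le p^{-1}$ for all $m\ge m_0$. For such $m$, the series $\log(1+z_m)/z_m$ converges in $B_I$ to an element of norm at most $1$. As $\log(1+z_m)=p^mt$, it follows that $t$ is $z_m$ times an element of norm at most $p^m$.

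Write $a=up^m$, with $u$ an integer prime to $p$. Then $[\epsilon]^a-1$ is $z_m$ times a unit of $A_{\inf}$, and $z_m$ divides $z_{\max(m,m_0)}$ in $A_{\inf}$. Since $p^m\le|a|_\infty$, we can take $M=p^{m_0}$.
\end{proof}

\subsection{The overconvergent circle}

\begin{prop}\label{prop_circle}
Let $Z$ and $V$ be as in Theorem \ref{thm_loc}, and let $\FC$ be $V\otimes\BB_e$ or $V\otimes\BB_\dr$. For every $U\in\Sm_K^\dagger$, the map
\[
(1,\kappa)\colon\Gamma^Z_\FC(U)\oplus\Gamma^Z_{\FC(-1)}(U)[-1]\to\Gamma^Z_\FC(U\times\TT)
\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1: Reductions.} Replacing $Z$ by $Z\times U_h$ and passing to the colimit, we may assume that $U$ is a point. Both sides satisfy descent for hypercovers of $Z$ by affinoid perfectoid spaces. So we may assume that $Z=S=\Spa(R,R^+)$ is affinoid perfectoid over $C$, and that $V=\Q_p$. By (\ref{eq_phi}), it is enough to treat $\FC=\BB_I[1/t]$ and $\FC=\BB_\dr$.

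\textbf{Step 2: The cohomology of an annulus.} The circle $\TT$ is presented by the annuli $\TT_c=\{|p|^c\le|x|\le|p|^{-c}\}$, where $c\in\Z[1/p]_{>0}$ tends to $0$. Extracting all $p$-power roots of $x$ gives an affinoid perfectoid $\Z_p(1)$-torsor $\widetilde S_c\to S\times\TT_c$. Its tilt has the perfect ring of definition
\[
\widehat\bigoplus_{a\in\Z[1/p]}R^{\flat+}\,(p^\flat)^{c|a|_\infty}(x^\flat)^a .
\]
The Witt vectors of this ring form the $(p,[p^\flat])$-adically completed free $W(R^{\flat+})$-module on the elements $e_{c,a}=[p^\flat]^{c|a|_\infty}[x^\flat]^a$. Hence $\BB_I(\widetilde S_c)$ is the Banach $\BB_I(S)$-module with orthonormal basis $(e_{c,a})_a$.

The generator $\gamma=\epsilon$ of $\Z_p(1)$ multiplies $e_{c,a}$ by $[\epsilon]^a$. By Cartan--Leray, $\RS(S\times\TT_c,\BB_I)$ is the two-term complex given by $\gamma-1$ on $\BB_I(\widetilde S_c)$. The summand $a=0$ is $\BB_I(S)\oplus\BB_I(S)[-1]$, and $(1,\kappa)$ is the inclusion of this summand. Let $E_c$ be the complementary summand, spanned by the $e_{c,a}$ with $a\neq0$.

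\textbf{Step 3: The transition maps.} For $c'<c$, the restriction $r\colon E_c\to E_{c'}$ sends $e_{c,a}$ to $[p^\flat]^{(c-c')|a|_\infty}e_{c',a}$. Define a map $s$ from the degree $1$ term of $E_c$ to the degree $0$ term of $E_{c'}$ by
\[
s(e_{c,a})=\tau_a\,[p^\flat]^{(c-c')|a|_\infty}e_{c',a}.
\]
By Lemma \ref{lem_tau}, the coefficient has norm at most $M\max(1,|a|_\infty)\,p^{-(c-c')|a|_\infty}$. This is bounded independently of $a$, so $s$ is well-defined. It satisfies $s(\gamma-1)=(\gamma-1)s=t\cdot r$. Thus $t\cdot r$ is null-homotopic, and $\varinjlim_cE_c[1/t]$ is acyclic. This proves the claim for $\BB_I[1/t]$.

The complex $\RS(S\times\TT_c,\BB_\dr^+)$ is the derived $t$-adic completion of $\RS(S\times\TT_c,\BB_{[1,1]})$. The decomposition and the homotopy are $B_I$-linear, so they pass to the completion. This proves the claim for $\BB_\dr$.
\end{proof}

\begin{cor}\label{cor_inv}
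For $\FC$ as in Proposition \ref{prop_circle}, the presheaf $\Gamma_\FC^Z$ is homotopy invariant.
\end{cor}

\begin{proof}
We first show that the sections $i_0$ and $i_1$ of $U\times\DD\to U$ induce the same map on cohomology. Cohomology with rational coefficients injects into that of a finite Galois cover. So we may assume that $K$ contains a root of unity $\zeta\ne1$ of order prime to $p$. The map
\[
\TT\to\DD,\qquad x\mapsto(x-1)/(\zeta-1)
\]
sends $1$ to $0$ and $\zeta$ to $1$. By Proposition \ref{prop_circle}, the pullback of any class to $U\times\TT$ has the form $c_0+c_1\kappa$, with $c_0$ and $c_1$ classes on $U$. The class $\kappa$ vanishes at $1$ and at $\zeta$, so both restrictions equal $c_0$.

Now let $c$ be a class on $U\times\DD$ and let $m\colon\DD\times\DD\to\DD$ be the multiplication. Applying the above to $m^*c$, over the base $U\times\DD$, shows that $c$ is the pullback of $i_0^*c$.
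\end{proof}

\subsection{Computation of the weak completion}

\begin{proof}[Proof of Theorem \ref{thm_loc}]
Let $G$ be a presheaf of $\OO$-modules on $\Sm^\dagger_K$. Then $G(U\times\Delta^\bullet)$ is a simplicial module over the simplicial ring $\OO(\Delta^\bullet)$. The $\pi_0$ of this ring is zero, because a coordinate on $\Delta^1$ joins $0$ to $1$. Hence $\Sing G=0$.

The complex $\Gamma^Z_{V\otimes\widehat\OO(-d)}$ is the colimit of its truncations $\tau_{\le n}$. Each truncation is a finite extension of shifts of its cohomology presheaves, and these are $\OO$-modules. So this complex is killed by $\Sing$. By (\ref{eq_fil}), the same holds for
\[
\Gamma^Z_{V\otimes\BB_e/\Q_p}=\varinjlim_d\Gamma^Z_{V\otimes F_d\BB_e/\Q_p}.
\]
Therefore $\Sing\Gamma_V^Z\to\Sing\Gamma^Z_{V\otimes\BB_e}$ is an equivalence. The target equals $\Gamma^Z_{V\otimes\BB_e}$ by Corollary \ref{cor_inv}. It is a hypersheaf by Lemma \ref{lem_descent}, so it also equals $L\Gamma^Z_V$.
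\end{proof}

\begin{theorem}\label{thm_completion}
\leavevmode
\begin{enumerate}[(i)]
\item The functor $\RHom(-,L\Gamma_p^\dagger)$ extends to a symmetric monoidal functor from compact rigid motives to perfect complexes of $B_e$-modules. Its value on $\Rig^*N$ is $\RS_\et(N_{\Kb},\Q_p)\otimes_{\Q_p}B_e$.
\item We have $\AC_p^\dagger\simeq B_e$. The completion map $A_p\to B_e$ is the ring homomorphism that sends $\langle\alpha,\beta\rangle$ to the unique $b$ with
\begin{equation}\label{eq_per}
\alpha^*\beta=b\cdot\kappa^n\quad\text{in}\quad H^n(T^{\otimes n},\BB_e(n)).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_loc}, $L\Gamma_p^\dagger=\Gamma_{\BB_e}$. Let $X$ be smooth and projective. The primitive comparison theorem \cite[Theorem 5.1]{Scholze} gives $\RS_\et(X_{\Kb},\Q_p)\otimes C\simeq\RS(X_C^\rig,\widehat\OO)$. By (\ref{eq_fil}), induction on $d$ and passage to the colimit, the natural map
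\[
\RS_\et(X_{\Kb},\Q_p)\otimes B_e\to\RS(X^\rig_C,\BB_e)
\]
is a quasi-isomorphism. In particular, perfectness and the K\"unneth formula hold for such $X$. Their motives generate the compact effective motives as a thick subcategory, both in the algebraic and in the rigid setting. The value on $T$ is invertible, so the functor extends to non-effective motives. This proves (i).

By Proposition \ref{prop_circle}, all transition maps in Definition \ref{def_completion} are quasi-isomorphisms. The term $n=0$ is $\RS(\Spa C,\BB_e)=B_e$. Formula (\ref{eq_per}) restates this identification, and it is compatible with external products.
\end{proof}

\begin{cor}\label{cor_BK}
Let $K$ be finite over $\Q_p$ and let $V$ be a de Rham representation of $G_K$. Then $H^1_e(K,V)$ is the kernel of the natural map
\[
H^1(K,V)\to H^1\Big(\varinjlim_{[n]\in\Delta^{\mathrm{op}}}\Gamma_V^{\Spa K}(\Delta^n)\Big).
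\]
\end{cor}

\begin{proof}
By Theorem \ref{thm_loc}, the target is $H^1(\Spa K,V\otimes\BB_e)$. By (\ref{eq_fil}), the kernel is the image of $(V\otimes B_\dr/B_\dr^+)^{G_K}$ under the connecting map. This image is $H^1_e(K,V)$ \cite[\S3]{BK}.
\end{proof}

\subsection{Comparison with Sefzig's construction}

\begin{theorem}\label{thm_sefzig}
Let $K$ be a $p$-adic field. Then $\int_p$ is the completion map $A_p\to B_e$ followed by the inclusion into $B_\dr$. In particular, $P_K\subset B_e$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_descent} and Corollary \ref{cor_inv}, $\Gamma_{\BB_\dr}$ is an object of $\RDA^\eff_\et(K)$. Proposition \ref{prop_beil} provides a morphism $\iota\colon\Gamma_\dr^\dagger\to\Gamma_{\BB_\dr}$. It also shows that, on the cohomology of any compact algebraic motive, $\iota\circ\rho_\dr^{-1}$ is the map induced by $\Q_p\to\BB_\dr$. As $\iota$ is a morphism of rigid motives, it commutes with $\alpha^*$. Applying it to (\ref{eq_int}) gives
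\[
\alpha^*\beta=\Big(\int_p\langle\alpha,\beta\rangle\Big)\cdot\kappa^n\quad\text{in}\quad H^n(T^{\otimes n},\BB_\dr(n)).
\]
By Proposition \ref{prop_circle}, this group is the free $B_\dr$-module on $\kappa^n$. The claim follows by comparison with (\ref{eq_per}).
\end{proof}

\subsection{The Fargues--Fontaine curve from cubes}
We write $\Sigma^n$ for the pair $(\DD^n,\partial\DD^n)$. Precisely, $\Sigma^1$ is the cone of $(i_0,i_1)\colon\Q\oplus\Q\to\Q[\DD]$ in presheaves, and $\Sigma^n$ is its $n$-th tensor power. The class $\sigma\in H^1(\Sigma^1,\Q)$ supported at the endpoint $1$ corresponds to $dx$ in de Rham cohomology. Homotopy invariance shows that $H^*(\Sigma^n,\BB_e)$ is the free $B_e$-module on $\sigma^n$, which sits in degree $n$. We obtain $G_K$-equivariant maps
\[
\int\colon H^n(\Sigma^n,\Q_p)\to H^n(\Sigma^n,\BB_e)=B_e,
\]
which are compatible with external products and take the same value on homotopic classes.

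\begin{theorem}\label{thm_cubes}
Let $K$ be a $p$-adic field. The map $\int$ induces an isomorphism
\[
H^n(\Sigma^n,\Q_p)/\text{homotopy}\xrightarrow{\ \sim\ }F_nB_e .
\]
Equivalently, $c\otimes\epsilon^{\otimes n}\mapsto t^n\int c$ identifies $H^n(\Sigma^n,\Q_p(n))/\text{homotopy}$ with $(B^+_\cris)^{\varphi=p^n}$.
\end{theorem}

\begin{proof}
We may assume $n\geq1$. Let $\mathcal Q=\BB_e/\Q_p=\BB_\dr/\BB_\dr^+$. There is an exact sequence
\[
0\to H^{n-1}(\Sigma^n,\mathcal Q)\to H^n(\Sigma^n,\Q_p)\xrightarrow{\int}B_e\to H^n(\Sigma^n,\mathcal Q).
\]

\textbf{Step 1: Differential forms.} By Scholze's Poincar\'e lemma and his computation of the cohomology of $\OO\BB_\dr$ \cite[Corollary 6.13, Proposition 6.16]{Scholze}, the complex $\Gamma_{\mathcal Q}(U)$ is functorially represented by the de Rham complex with $j$-th term
\[
\Omega^j(U)\,\widehat\otimes_K\,B_\dr/t^{-j}B_\dr^+ .
\]
Here the tensor product is the colimit of the Banach tensor products, taken over $h$ and over the order of the pole. Restriction of forms to the two endpoints of a factor $\DD$ is split by linear interpolation. So the cohomology of $\Sigma^n$ is computed by the subcomplex $\Omega^\bullet(\Sigma^n)$ of forms that restrict to zero on all faces.

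For $\omega\in\Omega^1(\Sigma^1)$, put $\pi(\omega)=(\int_0^1\omega)\,dx$ and $s(\omega)=\int_0^x(\omega-\pi\omega)$. Both are continuous once the radius is decreased. Taking tensor products gives operators on $\Omega^\bullet(\Sigma^n)$ with
\[
ds+sd=1-\pi,
\]
where $\pi$ is a projector onto $K\,dx_1\wedge\dots\wedge dx_n$. These operators act on forms with coefficients in $B_\dr/t^{-j}B_\dr^+$, for any fixed $j$.

\textbf{Step 2: The image.} Step 1 shows that $H^n(\Sigma^n,\mathcal Q)=(B_\dr/t^{-n}B_\dr^+)\cdot\sigma^n$. So the image of $\int$ is $B_e\cap t^{-n}B_\dr^+=F_nB_e$.

\textbf{Step 3: The kernel.} It suffices to show that every class in $H^{n-1}(\Sigma^n,\mathcal Q)$ is homotopic to zero. Represent such a class by an $(n-1)$-form $\eta$ with coefficients in $B_\dr/t^{1-n}B_\dr^+$. The cocycle condition says that $d\eta$ has coefficients in $t^{-n}B_\dr^+/t^{1-n}B_\dr^+$. Since $\eta=ds\eta+sd\eta$, we may replace $\eta$ by $sd\eta$. So we may assume that $\eta$ itself has coefficients in this subgroup. On any space, every $(n-1)$-form with such coefficients is a cocycle. In particular $x_0\eta$ is a cocycle on $\DD\times\Sigma^n$, where $x_0$ is the new coordinate, and it joins $0$ to $\eta$.
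\end{proof}

\section{The motivic periods of $1$-motives}\label{sect_image}

\subsection{The Kummer motive}

\begin{prop}\label{prop_kummer}
Let $a\in1+\mathfrak m_K$, and let $a^\flat\in C^\flat$ be a compatible system of $p$-power roots of $a$. Then $\log[a^\flat]/t$ is in the image of $A_p\to B_e$.
\end{prop}

\begin{proof}
Let $N$ be the cone of $(1,a)\colon\UN\oplus\UN\to M(\G_m)$, which is a shift of the Kummer motive of $a$. The path $f=1+(a-1)x$ defines a morphism $\Sigma^1\to\Rig^*N$, and $\Sigma^1\simeq\UN[1]$ as a motive. Let $\beta\in H^1(N,\Q_p(1))$ be the class of the Kummer torsor, trivialized by $1$ and by $a^\flat$ at the two marked points.

The function $f-1$ is topologically nilpotent on a disc of radius greater than $1$. Hence every local section $f^\flat$ of the pulled back torsor has a logarithm $\log[f^\flat]$ in $t\BB_e=\BB_e(1)$. Multiplying $f^\flat$ by $\epsilon$ adds $t$ to it. Thus $f^\flat\mapsto\log[f^\flat]$ trivializes the pushout of the torsor to $\BB_e(1)$. In this trivialization, the sections at the two endpoints are $0$ and $\log[a^\flat]$. So $\int f^*(\beta\otimes\epsilon^{-1})=\pm\log[a^\flat]/t$, and we conclude by (\ref{eq_per}).
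\end{proof}

\begin{remark}
In \cite[Section 4.1]{Sefzig} the period of the Kummer motive of a unit $a$ is given as a multiple of $\log([a^\flat]/a)/t$ by an undetermined constant. That element lies in $B_\dr^+$, and $B_e\cap B_\dr^+=\Q_p$. By Theorem \ref{thm_sefzig}, no non-zero multiple of it by an element of $K$ is a motivic period, unless $a$ is a root of unity. The term $\log(a)/t$ has to be removed, and the constant is then a sign.
\end{remark}

\begin{cor}\label{cor_surj}
If $K$ is algebraically closed, then $A_p\to B_e$ is surjective.
\end{cor}

\begin{proof}
The image is a $\Q_p$-algebra which contains $F_1B_e$, by Proposition \ref{prop_kummer}. The graded ring $\Q_p\oplus t^{-1}C\oplus t^{-2}C\oplus\cdots$ of $B_e$ is generated in degree one, so $F_1B_e$ generates $B_e$.
\end{proof}

\begin{remark}
The completion really changes the ring. Let $K$ be finite over $\Q_p$. An embedding $\Kb\to\mathbb C$ gives a Betti structure $A_p=A_B\otimes_\Q\Q_p$, and the symbols of Proposition \ref{prop_kummer} lie in $A_B$ for suitable choices of $\epsilon$ and $a^\flat$. As $a$ varies, their periods span a space of infinite dimension over $\Q$ but of finite dimension over $\Q_p$. So $\int_p$ is not injective.
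\end{remark}

\subsection{The image of the integration map}
From now on $K$ is finite over $\Q_p$, with residue field $k$. We regard a $1$-motive $[Y\to G]$, with $Y$ in degree $0$, as an object of $\DA_\et(K)$ \cite{BVK}.

\begin{defn}
Let $B^\ab\subset B_\dr$ be the $\Kb$-algebra generated by $t^{-1}$ and by the entries of the matrices of $\rho_\dr$ for all $1$-motives over finite extensions of $K$. Let $P_1$ be the $\Q_p$-algebra generated by the entries of $f^*_\et$ for all morphisms $f\colon\Rig^*M\to\Rig^*M'$, where $M$ and $M'$ are $1$-motives over a finite extension of $K$.
\end{defn}

By Remark \ref{rem_matrix} and Theorem \ref{thm_sefzig}, we have $P_1\subset P_K\subset B_e$.

\begin{theorem}\label{thm_image}
We have $P_1=P_K\cap B^\ab=B_e\cap B^\ab$. More generally, for every ring $R$ with $P_1\subset R\subset B_e$,
\[
B_e\cap(R\cdot B^\ab)=R .
\]
\end{theorem}

The proof uses two facts about motives with good reduction.
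\begin{enumerate}[(a)]
\item There is a monoidal functor $\xi\colon\DA_\et(k)\to\RDA_\et(K)$ with $\xi M(\mathfrak X_k)\simeq M(\mathfrak X_\eta)$, functorially in the smooth formal $O_K$-scheme $\mathfrak X$ \cite[1.4.24]{AyoubRig}.
\item For compact $N,N'$ we have $\Hom(\xi N,\xi N'[1])\cong\Hom(N,N'[1])\oplus\Hom(N,N'(-1))$. See \cite[\S3.3, \S3.8]{AGV} and \cite{BGV}.
\end{enumerate}
By (a), the rigid $1$-motive of an abelian variety with good reduction depends functorially on its special fiber up to isogeny.

\begin{lemma}\label{lem_structure}
Let $M$ be a $1$-motive over $K$. After a finite extension of $K$, there is an isomorphism
\[
\Rig^*M\simeq\Rig^*\big([0\to A]\oplus[\Z^r\to\G_m^s]\big).
\]
Here $A$ has complex multiplication and good reduction, and the map $\Z^r\to\G_m^s$ is given by a matrix of powers of $p$.
\end{lemma}

\begin{proof}
For a semi-abelian variety $G$, the Breen--Deligne resolution shows that $\Rig^*$ sends the sheaf $G\otimes\Q$ to the sheaf $G^\rig\otimes\Q$. Raynaud's uniformization \cite[Th\'eor\`eme 4.2.2]{Raynaud} is a quasi-isomorphism of complexes of \'etale sheaves. So we may replace $M$ by a $1$-motive whose abelian part has potentially good reduction. After extending $K$, the graded pieces of $\Rig^*M$ for the weight filtration are $\UN(1)^s$, $\xi H$ and $\UN^r$. Here $H=[0\to A_0]$ for an abelian variety $A_0$ over $k$.

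Let $A_0'$ be the dual of $A_0$. Up to isogeny, there are no non-zero morphisms between pure $1$-motives of different weights. Since $k$ is finite, (b) gives
\begin{align*}
\Hom(\xi H,\UN(1)[1])&=A_0'(k)\otimes\Q=0,\\
\Hom(\UN,\xi H[1])&=A_0(k)\otimes\Q=0,\\
\Hom(\UN,\UN(1)[1])&=(k^\times\otimes\Q)\oplus\Q=\Q .
\end{align*}
Hence $\Rig^*M$ is the direct sum of $\xi H$ and an extension of $\UN^r$ by $\UN(1)^s$.

The last group is generated by the Kummer motive of $p$. Indeed, if this motive were split, then its Tate module would split equivariantly over $B_e$ by Theorem \ref{thm_sefzig}. It would then be crystalline, which is false. So the extension has the required form.

Finally, by Honda--Tate theory \cite[Th\'eor\`eme 2]{TateHonda}, after a finite extension $A_0$ is isogenous to the reduction of an abelian variety with complex multiplication.
\end{proof}

\begin{prop}\label{prop_units}
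Let $E$ be a finite extension of $\Q_p$. Every unit of $B_e\otimes_{\Q_p}E$ lies in $P_1\otimes_{\Q_p}E$.
\end{prop}

\begin{proof}
\textbf{Step 1: Divisors of units.} Let $J$ be the set of $\Q_p$-embeddings $E\to\Kb$, so that $B_\dr\otimes E=\prod_JB_\dr$. A unit $w$ of $B_e\otimes E$ has a vector of valuations $\ord(w)\in\Z^J$. Recall that $B_e\cap B_\dr^+=\Q_p$. This implies $B_e^\times=\Q_p^\times$, so the norm of $w$ lies in $\Q_p^\times$ and the entries of $\ord(w)$ sum to zero. It also implies that $w\in E^\times$ if $\ord(w)=0$. Therefore it suffices to construct, for all $\sigma,\tau\in J$, a unit of $P_1\otimes E$ with valuation vector $\pm([\sigma]-[\tau])$.

\textbf{Step 2: Two lifts of one abelian variety.} By Krasner's lemma there is a totally real field $F^+$ with $F^+\otimes\Q_p\cong E$. Let $F$ be its compositum with an imaginary quadratic field in which $p$ splits. Then $F$ has two places $\mathfrak p,\bar{\mathfrak p}$ above $p$, and $F_{\mathfrak p}=E$. Hence $\Hom(F,\Kb)=J\sqcup\bar J$. For $\sigma\in J$, consider the CM type
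\[
\Phi_\sigma=\{\sigma\}\cup\{\bar\jmath: j\in J,\ j\ne\sigma\}.
\]
After extending $K$, choose abelian varieties $A_\sigma$ of type $(F,\Phi_\sigma)$ with good reduction. Let $\pi_\sigma\in F$ be the Frobenius of the special fiber, and let $q=\#k$. The formula of Shimura and Taniyama gives
\[
v_{\mathfrak p}(\pi_\sigma)/v_{\mathfrak p}(q)=1/\#J,\qquad v_{\bar{\mathfrak p}}(\pi_\sigma)/v_{\bar{\mathfrak p}}(q)=1-1/\#J .
\]
These values do not depend on $\sigma$. So $\pi_\sigma/\pi_\tau$ has absolute value $1$ at every place, and is a root of unity. After a further extension, $\pi_\sigma=\pi_\tau$. By Tate's theorem \cite{TateEnd}, there is then a non-zero $F$-linear homomorphism between the special fibers. It is an isogeny, since $[F:\Q]$ is twice their dimension. By (a), it gives an $F$-linear isomorphism
\[
f\colon\Rig^*[0\to A_\sigma]\to\Rig^*[0\to A_\tau].
\]

\textbf{Step 3: The period of $f$.} The $\mathfrak p$-part of $H^1_\et(A_{\sigma,\Kb},\Q_p)$ is a line over $E$, and likewise for $A_\tau$. In bases of these lines, $f^*_\et$ is given by an element $w$. It is a unit of $P_1\otimes E$, because $f$ is invertible.

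For $j\in J$, the $j$-eigenline of $H^1_\dr(A_\sigma)\otimes\Kb$ lies in the first step of the Hodge filtration exactly when $j=\sigma$. Since $\rho_\dr$ is a filtered isomorphism, the period of this line has valuation $1$ if $j=\sigma$ and $0$ otherwise. The same holds for $\tau$. On each eigenline $f_\dr^*$ is given by an element of $\Kb^\times$. Hence $\ord(w)=[\sigma]-[\tau]$.
\end{proof}

\begin{construction}
Let $\mathcal B\subset B_\cris$ be the union of the finite-dimensional $\Q_p$-subspaces $W$ with the following property: for some finite extensions $K'/K$ and $E/\Q_p$, the space $W$ is stable under $G_{K'}$, and $W\otimes E$ is a direct sum of crystalline characters of $G_{K'}$.

This property passes to sums, tensor products and subquotients. So $\mathcal B$ is a $\varphi$-stable subalgebra. It contains $t^{\pm1}$ and the maximal unramified extension $\Q_p^{\mathrm{ur}}$ of $\Q_p$. The periods of an abelian variety with complex multiplication and good reduction lie in $\Kb\cdot\mathcal B$.
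\end{construction}

\begin{lemma}\label{lem_B}
The $\Q_p[\varphi]$-module $\mathcal B$ is a sum of finite-dimensional semisimple submodules. Moreover, $\mathcal B^{\varphi=1}\subset P_1$.
\end{lemma}

\begin{proof}
Let $\chi\colon G_{K'}\to E^\times$ be a crystalline character. Let $K_0'$ be the maximal unramified subfield of $K'$, and let $m=[K_0':\Q_p]$. The $\chi$-eigenspace $D_\chi\subset B_\cris\otimes E$ is free of rank one over $K_0'\otimes E$, and any basis of it is a unit of $B_\cris\otimes E$. The operator $\varphi^m$ acts on $D_\chi$ by a scalar in $E^\times$, so $\varphi$ is semisimple on $D_\chi$. The algebra $\mathcal B$ is the sum of the images of the spaces $D_\chi$ under the maps $1\otimes\mathrm{Tr}_{E/\Q_p}$. This proves the first claim.

Let $b\in\mathcal B^{\varphi=1}$, and let $W\subset B_e$ be the span of its orbit under a small enough $G_{K'}$. For suitable $E$, the space $W\otimes E$ has a basis of eigenvectors. Let $w\in D_\chi$ be one of them. Since $\varphi(w)=w$, the annihilator of $w$ in $K_0'\otimes E$ is a proper $\varphi$-stable ideal, and is therefore zero. So $w$ is a basis of $D_\chi$. It is thus a unit of $B_\cris\otimes E$, and its inverse is again fixed by $\varphi$. By Proposition \ref{prop_units}, $w\in P_1\otimes E$. Hence $W\subset P_1$.
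\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_image}]
Put $u=\log([p^\flat]/p)$. The periods of the $1$-motive $[\Z^r\to\G_m^s]$ of Lemma \ref{lem_structure} lie in $\Kb[t,u]$. For an isomorphism $f\colon\Rig^*M\to\Rig^*M'$ we have
\[
\rho_{\dr,M}=f_\et^*\circ\rho_{\dr,M'}\circ(f^*_\dr)^{-1}.
\]
So Lemma \ref{lem_structure} gives $B^\ab\subset\Kb\cdot(P_1\cdot\mathcal B)[u]$.

Let $b\in B_e\cap(R\cdot B^\ab)$. Then $b\in\Kb\cdot(R\cdot\mathcal B)[u]$. By a theorem of Fontaine \cite[\S4.2]{Fontaine}, $u$ is transcendental over $B_\cris$, and the map $\Kb\otimes_{\Q_p^{\mathrm{ur}}}B_\cris[u]\to B_\dr$ is injective. Since $b\in B_\cris$, it follows that $b\in R\cdot\mathcal B$.

The multiplication map $R\otimes_{\Q_p}\mathcal B\to R\cdot\mathcal B$ is a surjection of $\Q_p[\varphi]$-modules, where $\varphi$ acts trivially on $R$. Its source is semisimple by Lemma \ref{lem_B}, so it is surjective on invariants. Hence
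\[
b\in R\cdot\mathcal B^{\varphi=1}\subset R\cdot P_1=R .
\]
This proves the second assertion.

For $R=P_1$ it gives $B_e\cap B^\ab\subset P_1$. Conversely, the determinant of the period matrix of a $1$-motive lies in $\Kb^\times t^\Z$. So the entries of $f^*_\et=\rho_\dr\circ f_\dr^*\circ\rho_\dr^{-1}$ lie in $B^\ab$, and $P_1\subset B^\ab$. As $P_1\subset P_K\subset B_e$, the first assertion follows.
\end{proof}

We say that a motive over $k$ is \emph{of abelian type} if, after a finite extension of $k$, it is a retract of a finite sum of twists and shifts of motives of abelian varieties.

\begin{cor}\label{cor_abelian}
Let $B'\subset B_\dr$ be the $B^\ab$-algebra generated by the periods of all smooth projective varieties with good reduction whose special fiber has a motive of abelian type. Then $P_K\cap B'=B_e\cap B'$.
\end{cor}

\begin{proof}
Let $X$ be such a variety. By (a) and Honda--Tate theory, after a finite extension there are morphisms $f\colon\Rig^*M(X)\to\Rig^*N$ and $g\colon\Rig^*N\to\Rig^*M(X)$ with $gf=1$. Here $N$ is a sum of twists and shifts of motives of abelian varieties over $K$. Then $\rho_{\dr,X}=f_\et^*\circ\rho_{\dr,N}\circ g^*_\dr$, so $B'\subset P_K\cdot B^\ab$. Now apply Theorem \ref{thm_image} with $R=P_K$.
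\end{proof}

The hypothesis concerns only the special fiber. For instance, it holds for every hypersurface that reduces to a Fermat hypersurface of degree prime to $p$ \cite{KS}. It holds for all varieties if the Tate conjecture is true and rational and numerical equivalence agree over finite fields \cite{Milne}.

\begin{example}[Periods of the third kind]
Let $G$ be an extension by $\G_m$ of an abelian variety with good reduction. In \cite[Section 4.2]{Sefzig} the periods of a class $\omega\in H_\dr(G)$ lifting $d\log x$ are left undetermined. The proof of Lemma \ref{lem_structure} shows that $\G_m\to G$ has a retraction $r$ in $\RDA_\et(K)$. Take $\omega=r_\dr^*(d\log x)$. Its periods lie in $B_\dr^+$, and they are $t$ times entries of $r_\et^*$. So they lie in $B_\dr^+\cap tB_e=tF_1B_e$. Thus, for this choice of lift, every period of the third kind has the form $\log[y]$ with $y\in1+\mathfrak m_{C^\flat}$, and $\log[y]/t$ is a motivic period.
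\end{example}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\section{Beilinson's morphism on the v-site}

Let $K$ be a $p$-adic field and let $i\geq1$. For a log scheme $Y$ over $O_K$, put
\[
\dr_i(Y)=\RS_\et(Y,L\Omega^\bullet_{Y/O_K}/F^i),\qquad D_i(Y)=\dr_i(Y)^\wedge_{(p)}.
\]
A ring is given the trivial log structure unless we say otherwise.

We recall the construction in \cite[\S3]{Beilinson}. Let $\mathcal A_i$ be the $h$-sheaf on $\Kb$-varieties associated with the presheaf $(V,\overline V)\mapsto\dr_i(\overline V,\can)$ on semistable pairs. Restriction to the generic fiber identifies $\mathcal A_i\otimes\Q$ with de Rham cohomology modulo the $i$-th step of Deligne's Hodge filtration. Beilinson's Poincar\'e lemma says that the map from the constant sheaf $\dr_i(O_{\Kb})$ to $\mathcal A_i$ becomes an isomorphism after $p$-completion. The morphism $\rho_\dr$ is the limit over $i$ of the resulting maps
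\[
\RS_\dr(X)\to\mathcal A_i(X_{\Kb})\otimes\Q\to\mathcal A_i(X_{\Kb})^\wedge_{(p)}[1/p]\simeq\RS_\et(X_{\Kb},\Q_p)\otimes B_\dr^+/t^i.
\]

\begin{prop}\label{prop_beil}
There is a morphism of presheaves of $K$-algebras $\iota\colon\Gamma^\dagger_\dr\to\Gamma_{\BB_\dr^+}$ such that the square
\[
\begin{tikzcd}
\RS_\dr(X)\ar[r,"\rho_\dr"]\ar[d]&\RS_\et(X_{\Kb},\Q_p)\otimes B_\dr^+\ar[d]\\
\Gamma_\dr^\dagger(U)\ar[r,"\iota"]&\Gamma_{\BB_\dr^+}(U)
\end{tikzcd}
\]
commutes. The square is functorial in the smooth affine $K$-variety $X$ and in the morphism $U\to X^\rig$. The right vertical map is induced by $\Q_p\to\BB_\dr^+$.
\end{prop}

\begin{proof}
\textbf{Step 1: Construction of $\iota$.} We use the description of period sheaves by Guo and Li \cite{GL}. Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $C$. The $p$-completed cotangent complex of $R^+/O_K$ is a free $R^+$-module of rank one, placed in degree $-1$. So $D_i(R^+)$ is an ordinary ring which is an iterated extension of copies of $R^+$. Moreover $D_i(R^+)[1/p]=\BB_\dr^+(S)/t^i$ \cite[Theorem 1.1]{GL}. Thus $S\mapsto D_i(R^+)$ is a derived $p$-complete v-sheaf $\mathcal D_i$ with $\mathcal D_i[1/p]=\BB_\dr^+/t^i$.

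Let $W=\Spa A$ be a smooth affinoid. The $p$-completed cotangent complex of $A^\circ/O_K$ is pseudo-coherent, and its generic fiber is the module $\Omega^1(W)$ of continuous differentials \cite[\S7.2]{GR}. Taking exterior powers gives $D_i(A^\circ)[1/p]\simeq\Omega^{<i}(W)$. Functoriality in $S\to W_C$ gives a map $D_i(A^\circ)\to\RS(W_C,\mathcal D_i)$. We obtain $\iota$ by inverting $p$, taking the limit over $i$, and taking the colimit over $W=U_h$.

\textbf{Step 2: Log structures.} Let $\mathcal S$ be the class of those $S$ for which $R^+$ is a product of open bounded valuation rings of complete algebraically closed extensions of $C$, and $R=R^+[1/p]$. These spaces form a basis of the v-topology, and their open covers split. The local rings of $R^+$ are valuation rings with algebraically closed fraction fields.

Give $\Spec R^+$ the log structure $\can=\OO\cap\OO[1/p]^\times$. In each stalk the group of units is divisible, and the quotient by the units is uniquely divisible. So each stalk has a chart by a uniquely divisible integral monoid $Q$. Both $L_{\Z[Q]/\Z}$ and $Q^{\mathrm{gp}}\otimes\Z[Q]$ vanish modulo $p$. Hence the log structure does not change the cotangent complex modulo $p$, and
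\[
D_i(R^+)\xrightarrow{\sim}D_i(\Spec R^+,\can).
\]

\textbf{Step 3: A map from $\mathcal A_i$.} Put $\mathcal E_i(V)=\RS(V_C^\rig,\mathcal D_i)$. This is a derived $p$-complete $h$-sheaf, because Zariski covers and proper surjections induce v-covers.

Let $(V,\overline V)$ be a semistable pair and let $S\in\mathcal S$. Since $\overline V$ is proper, every map $S\to V_C^\rig$ extends uniquely to a map $\Spec R^+\to\overline V$. It sends $\Spec R$ into $V$, so it is a morphism of log schemes. By Step 2 we get natural maps
\[
\dr_i(\overline V,\can)\to\varprojlim_{S\to V_C^\rig}D_i(R^+)\to\mathcal E_i(V).
\]
They induce a morphism $\psi\colon(\mathcal A_i)^\wedge_{(p)}\to\mathcal E_i$ of sheaves of algebras.

\textbf{Step 4: Conclusion.} A map from a $p$-completed constant sheaf to a $p$-complete sheaf is determined by its value at the point. So, under Beilinson's Poincar\'e lemma, $\psi$ becomes the canonical map
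\[
\RS_\et(V,\Z_p)\otimes D_i(O_C)\to\RS(V_C^\rig,\mathcal D_i).
\]
Therefore, modulo $t^i$, the composite through the upper right corner of the square is induced by $\psi\otimes\Q$ on $\mathcal A_i\otimes\Q$.

The log structure is trivial on $\Spec R$. So on each $S\in\mathcal S$ over $U_h$, this composite is the map
\[
\RS_\dr(X)\to L\Omega^\bullet_{R/K}/F^i\to D_i(R^+)[1/p]
\]
induced by $\Spec R\to X$. The ring map $\OO(X)\to R$ factors through $\OO(U_h)$. By Step 1, the composite through the lower left corner therefore has the same description. All these identifications are functorial in $S$, $U$, $X$ and $i$, which proves the proposition.
\end{proof}

\end{document}
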